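\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Resurgence and Borel summation of the chord diagram expansion of Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chord diagram expansion solving a single-scale system of Dyson-Schwinger equations is resurgent. This holds for any finite number of primitives and insertion places, and for a class of Mellin transforms containing those of all massless scalar primitives with two external vertices. For such primitives, if the one-loop beta function is nonzero, the expansion is Borel summable at imaginary coupling and its sum solves the integral equations. The main tool is a family of Banach algebras of resurgent series.
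\end{abstract}

\maketitle

\section{Introduction}

A Dyson-Schwinger equation is an integral equation for a function. Its combinatorial solutions are power series, and these usually diverge. This paper is about getting from the series back to the function.

The starting point is the equation
\begin{equation}\label{MYeq}
G(x,L)=1-xG(x,\partial_{-\rho})^{-1}(e^{-L\rho}-1)F(\rho)\big|_{\rho=0},\qquad F(\rho)=\frac{f_0}{\rho}+f_1+f_2\rho+\cdots .
\end{equation}
Marie and Yeats \cite{MY} proved that its solution in formal power series is
\begin{equation}\label{MYsol}
G(x,L)=1-\sum_{i\ge1}\frac{(-L)^i}{i!}\sum_{C:\ b(C)\ge i}x^{|C|}f_Cf_{b(C)-i},
\end{equation}
where $C$ runs over rooted connected chord diagrams, $b(C)$ is the position of the first terminal chord, and $f_C$ is a monomial in the $f_j$. They also gave a Gevrey bound and raised the question of Borel summability. The formal theorem has since been extended to all single-scale systems \cite{HY,tubings,OY}. Its analytic meaning has been studied only for special Mellin transforms.

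Our main result, Theorem~\ref{main}, supplies this meaning. For \eqref{MYeq} with $f_0\neq0$ it says the following.
\begin{itemize}
\item If $F$ is meromorphic on $\CC$, then \eqref{MYsol} is resurgent. The singularities of its Borel transform lie at sums of the points $\rho/2f_0$, with $\rho$ a pole of $F$. No growth condition is needed.
\item If $F$ is holomorphic near $0$ apart from its pole, and is holomorphic and bounded away from $0$ in an open sector, then \eqref{MYsol} is Borel summable in the direction of $\rho/f_0$ for each $\rho$ in the sector.
\item If the data are real, the sector contains an imaginary half-axis, and $\rho F(\rho)$ comes from an integral kernel, then the sum solves the integral equation for all real $L$ and all $x$ in a disc tangent to the real axis at $0$.
\end{itemize}
The theorem is proved for systems with arbitrary insertion exponents and any finite number of primitives and insertion places. We check its hypotheses on the Mellin transforms for every massless scalar primitive with two external vertices, at any loop order. Summability is proved only when the one-loop coefficient of the beta function is nonzero. Resurgence does not need this.

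\medskip

Section~\ref{DSE} sets up the equations and discusses earlier work. Section~\ref{chords} gives the chord diagram expansion of a general system. Section~\ref{estimates} contains the two fixed point arguments, one for continuation and one for summation, and ends with the main theorem. It uses Section~\ref{chords} only to name the series. Section~\ref{consequences} shows that some of the bounds are sharp and applies the theorem to Feynman graphs and to the Wess-Zumino model.

\section{Dyson-Schwinger equations}\label{DSE}

Fix a finite set $I$, a vector $s\in\CC^I$, and a finite set $P=\bigsqcup_{i\in I}P_i$ of \textbf{primitives}. Each $p\in P_i$ has a loop number $w_p\ge1$ and a finite nonempty set $E_p$ of \textbf{insertion places}. These carry exponents $\mu_e\in\CC^I$ with
\[
\sum_{e\in E_p}\mu_e=1_i+w_ps,
\]
where $1_i$ is the $i$th unit vector. For $S\subseteq E_p$ write $\rho(S)=\sum_{e\in S}\rho_e$ and $\mu(S)=\sum_{e\in S}\mu_e$, and let $|\rho|=\sum_e|\rho_e|$. The \textbf{Mellin transform} of $p$ is $F_p=A_p/\rho(E_p)$, where $A_p=\sum_\alpha A_{p,\alpha}\rho^\alpha$ is holomorphic near $0$. With $G^\mu=\prod_iG_i^{\mu_i}$, the system is
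\begin{equation}\label{system}
G_i(x,L)=1+\sum_{p\in P_i}x^{w_p}\prod_{e\in E_p}G(x,\partial_{\rho_e})^{\mu_e}\,(e^{L\rho(E_p)}-1)F_p(\rho)\Big|_{\rho=0}.
\end{equation}
Equivalently, $G_i(x,0)=1$ and
\begin{equation}\label{diffform}
\partial_LG_i=\sum_{p\in P_i}x^{w_p}\sum_\alpha A_{p,\alpha}\prod_{e\in E_p}\partial_L^{\alpha_e}G^{\mu_e}.
\end{equation}
There is a unique solution in $\CC[L][[x]]^I$. Equation \eqref{MYeq} is the case of one primitive and one place, with $w=1$, $s=-2$, $\mu=-1$ and $A(\rho)=\sum_jf_j(-\rho)^j$.

We say that $A_p$ \textbf{has a kernel} if it is a finite sum
\[
A_p(\rho)=\sum_\alpha\rho^\alpha\int_{\RR^{E_p}}e^{\rho\cdot t}\,d\nu_{p,\alpha}(t)
\]
with complex measures satisfying $\int e^{\varepsilon|t|}\,d|\nu_{p,\alpha}|<\infty$ for some $\varepsilon>0$. Then \eqref{diffform} is the Taylor expansion in $t$ of the \textbf{integral equations}
\begin{equation}\label{integral}
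\partial_LG_i(x,L)=\sum_{p\in P_i}x^{w_p}\sum_\alpha\int\prod_{e\in E_p}(\partial_L^{\alpha_e}G^{\mu_e})(x,L+t_e)\,d\nu_{p,\alpha}(t).
\end{equation}

We first eliminate $L$. Given $\gamma\in(x\CC[[x]])^I$, put
\[
\beta=x\,s\cdot\gamma=\sum_{j\ge1}\beta_jx^{j+1},\qquad D_\mu=\beta\partial_x+\mu\cdot\gamma .
\]
These operators raise the order in $x$ and satisfy
\begin{equation}\label{leibniz}
D_{\mu+\mu'}(\varphi\psi)=(D_\mu\varphi)\psi+\varphi D_{\mu'}\psi,\qquad D_\mu(x^w\varphi)=x^wD_{\mu+ws}\varphi .
\end{equation}
For a power series $B$ in $(\rho_e)_{e\in E_p}$ define $B(D)1=\sum_\alpha B_\alpha\prod_eD_{\mu_e}^{\alpha_e}1$. The next lemma is a form of the renormalization group equation; compare \cite{Balduf,OY}.

\begin{lemma}\label{RG}
The equations
\begin{equation}\label{gammaeq}
\gamma_i=\sum_{p\in P_i}x^{w_p}A_p(D)1
\end{equation}
have a unique solution $\gamma$. The solution of \eqref{system} satisfies $G^\mu=e^{LD_\mu}1$.
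\end{lemma}

\begin{proof}
The coefficient of $x^n$ on the right of \eqref{gammaeq} involves only coefficients of $\gamma$ of index less than $n$. This gives the first claim. By \eqref{leibniz}, $\partial_L\log(e^{LD_\mu}1)=\mu\cdot e^{LD_0}\gamma$, which is linear in $\mu$. So the series $G_i=e^{LD_{1_i}}1$ satisfy $G^\mu=e^{LD_\mu}1$. Using \eqref{leibniz} again,
\[
\partial_LG_i=e^{LD_{1_i}}\gamma_i=\sum_{p\in P_i}x^{w_p}e^{LD_{\mu(E_p)}}A_p(D)1=\sum_{p\in P_i}x^{w_p}\sum_\alpha A_{p,\alpha}\prod_eD_{\mu_e}^{\alpha_e}e^{LD_{\mu_e}}1,
\]
which is \eqref{diffform}.
\end{proof}

The solution $\gamma$ is the \textbf{anomalous dimension} and $\beta$ is the \textbf{beta function}. We will use two analytic hypotheses. Recall that a family of sets is \textbf{laminar} if any two members are nested or disjoint.

\begin{definition}
Let $\cP$ be a closed discrete subset of $\CC$ not containing $0$. We say that $A_p$ has \textbf{laminar poles in $\cP$} if, on every polydisc $|\rho_e|<R$, it is a finite sum of terms
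\begin{equation}\label{laminar}
B(\rho)\Big/\prod_{j=1}^n\bigl(\omega_j-\rho(S_j)\bigr).
\end{equation}
Here $B$ is holomorphic on the polydisc, $\omega_j\in\cP$, and the nonempty sets $S_j\subseteq E_p$ form a laminar family, which may depend on the term.
\end{definition}

With one insertion place this just says that $A_p$ is meromorphic on $\CC$ with poles in $\cP$.

\begin{definition}
Suppose $\beta_1\ne0$. Let $T$ be the $\delta$-neighbourhood of the closed sector $|\arg\rho-\theta|\le\vartheta$, where $\delta>0$ and $0\le\vartheta<\pi/8$. The direction $\theta$ is \textbf{tame} if, for some such $T$, every $A_p$ is holomorphic and $O(1+|\rho|)$ on $T^{E_p}$, and either $\vartheta>0$ or $\Re(e^{i\theta}\beta_2/\beta_1^2)\le0$.
\end{definition}

The last inequality is automatic for real data and $\theta=\pm\pi/2$.

\medskip

On the formal side, Hihn and Yeats \cite{HY} extended \eqref{MYsol} to several primitives and other integer exponents. Balduf et al.\ \cite{tubings} treated systems and arbitrary exponents using tubings of trees, and Olson-Harris and Yeats \cite{OY} solved \eqref{system} in general by tubings.

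On the analytic side, if there is one insertion place and $F$ is the reciprocal of a polynomial, then \eqref{gammaeq} is an ordinary differential equation. Its resurgent structure is studied in \cite{BD,BDM,BDY}, and general theory for such equations is in \cite{Costin,Kamimoto}. For the Wess-Zumino equation, which has two insertion places and infinitely many poles, Bellon and Clavier \cite{BC} analysed the Borel singularities of $\gamma$. Clavier \cite{Clavier} takes the resurgence of $\gamma$ as an input from earlier work, and goes on to the resurgence and Borel-\'Ecalle resummation of the two-point function. We know of no earlier theorem for a general meromorphic $F$, even for \eqref{MYeq}.

\section{Rooted chord diagrams}\label{chords}

The expansion in this section is a chord diagram counterpart of the tubing expansion of \cite{OY}. We include it so that the series in the main theorem is explicit and visibly specializes to \eqref{MYsol}.

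\subsection{Decomposition and weights}

A \textbf{rooted chord diagram} with $n$ chords is a perfect matching of the points $1,\dots,2n$. It is \textbf{connected} if the graph of crossings of its chords is connected. Its \textbf{interval} $m$, for $1\le m\le 2n-1$, lies between the points $m$ and $m+1$.

Let $C_1\circ_mC_2$ be the diagram obtained by placing the first point of $C_1$ before all of $C_2$, and the other points of $C_1$ in interval $m$ of $C_2$. Every connected diagram with at least two chords is $C_1\circ_mC_2$ for a unique triple with $C_1$ and $C_2$ connected. This is the \textbf{root-share decomposition} \cite{NW,MY}.

The \textbf{base} of a one-chord diagram is its chord, and the base of $C_1\circ_mC_2$ is the base of $C_2$. Let $r$ be the right endpoint of the base. We assign interval $m$ to the point $m$ if $m<r$, and to the point $m+1$ otherwise. So the base owns one interval, and every other chord owns one interval for each endpoint.

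\begin{definition}
\textbf{Decorated diagrams} are defined recursively. A single chord labelled by any primitive is one. Let $C_1,C_2$ be decorated, let $p$ label the base of $C_2$, and let $e\in E_p$. If interval $m$ of $C_2$ is owned by the base or by a chord of colour $e$, then $C=C_1\circ_mC_2$, together with the choice of $e$, is decorated. In $C$ the chords of $C_1$ have \textbf{colour} $e$, and the non-base chords of $C_2$ keep their colours.
\end{definition}

Let $p(C)$ be the label of the base. We say $C$ has \textbf{type} $j$ if $p(C)\in P_j$. Let $w(C)$ be the sum of the loop numbers of all the labels. For a single chord put $\alpha(C)=0$ and $\wt(C)=1$. For $C$ as in the definition, with $C_1$ of type $j$, put
\[
\alpha(C)=\alpha(C_2)+1_e,\qquad \wt(C)=\chi\,\wt(C_1)\langle A_{p(C_1)}\rangle_{C_1}\wt(C_2),
\]
where
\[
\langle B\rangle_C=\frac{\alpha(C)!}{|\alpha(C)|!}B_{\alpha(C)},\qquad
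\chi=\begin{cases}\mu_{e,j}&\text{if the base owns }m,\\ 1+s_jw_q&\text{if a left endpoint of another chord, labelled $q$, owns }m,\\ -1&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{expansion}
The solution of \eqref{system} is
\begin{equation}\label{chordsol}
G_i(x,L)=1+\sum_{C\text{ of type }i}x^{w(C)}\wt(C)\,\bigl\langle(e^{L\rho(E_{p(C)})}-1)F_{p(C)}\bigr\rangle_C .
\end{equation}
\end{prop}

\begin{proof}
For the moment define $\gamma_j=\sum_{C\text{ of type }j}x^{w(C)}\wt(C)\langle A_{p(C)}\rangle_C$, and build $D_\mu$ from this series. Let $w_e(C)$ be the total loop number of the chords of colour $e$. Summing $\chi$ over the intervals allowed for $e$ gives $\mu_{e,j}+s_jw_e(C)$.

Fix $p$ and a word in $E_p$ with content $\alpha$. Sum $\wt(C)\prod_ex_e^{w_e(C)}$ over the diagrams built from a base labelled $p$ by successive insertions whose colours spell this word. An insertion of colour $e$ acts on the sum as $\sum_j\gamma_j(x_e)(\mu_{e,j}+s_jx_e\partial_{x_e})$, which is $D_{\mu_e}$ in the variable $x_e$. So the sum is $\prod_e(D_{\mu_e}^{\alpha_e}1)(x_e)$. There are $|\alpha|!/\alpha!$ such words, and hence
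\[
\sum_{C:\ p(C)=p}x^{w(C)}\wt(C)\langle B\rangle_C=x^{w_p}B(D)1
\]
for every $B$. Taking $B=A_p$ shows that $\gamma$ solves \eqref{gammaeq}. Taking $B=e^{L\rho(E_p)}A_p$ and summing over $P_i$ gives $\partial_LG_i$, by the proof of Lemma~\ref{RG}. Now integrate in $L$.
\end{proof}

\subsection{An example}

\begin{example}\label{MYexample}
For \eqref{MYeq} there are no decorations to choose, and $\chi=-1$ always. The statistics of \cite{MY} satisfy $b(C)=b(C_2)+1$ and $f_C=f_{C_1}f_{b(C_1)-1}f_{C_2}$, with $b=1$ and $f_C=1$ for a single chord \cite[Lemma 4.2 and its proof]{MY}. By induction $\alpha(C)=b(C)-1$ and $\wt(C)=(-1)^{b(C)-1}f_C$. So \eqref{chordsol} is \eqref{MYsol}.
\end{example}

\section{Estimates}\label{estimates}

Until the main theorem we assume $\beta\ne0$, and $k$ is the least index with $\beta_k\ne0$. The \textbf{Borel transform} of $\varphi=\sum_{n\ge0}\varphi_nx^n$ is
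\[
\hat\varphi(\zeta)=\sum_{n\ge1}\varphi_n\frac{\zeta^{n/k-1}}{\Gamma(n/k)} .
\]
For $k=1$ this is the usual one. Products of series without constant term become convolutions, and $N=\frac1kx^{k+1}\partial_x$ becomes multiplication by $\zeta$.

Our norms are a variant of the weighted norms in \cite{Costin}. Let $K(y)=y^{\frac1{2k}-1}(1+y)^{-\frac1{2k}-1}$. It is decreasing, $\int_0^\infty K=2k$, and $K(y/2)\le4K(y)$. Splitting the convolution integral at its midpoint gives $K*K\le16kK$. For a large parameter $\Lambda$ put $M(r)=\Lambda e^{\Lambda r}K(\Lambda r)/16k$. Then
\begin{equation}\label{M}
M*M\le M,\qquad\int_0^\infty e^{-\Lambda r}M(r)\,dr\le1,\qquad r^{1/k-1}\le C\Lambda^{-1/k}M(r),
\end{equation}
with $C$ independent of $\Lambda$.

\begin{lemma}\label{contraction}
A holomorphic map $\Phi$ from the ball $\|u\|<\varepsilon$ of a Banach space into the ball $\|u\|\le\varepsilon/4$ has exactly one fixed point.
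\end{lemma}

\begin{proof}
On the smaller ball, Cauchy's estimate bounds the derivative of $\Phi$ by $1/3$.
\end{proof}

\subsection{A Banach algebra of resurgent series}

Let $\Pi\subset\CC$ be closed and discrete, with $0\notin\Pi$. It may be empty. Let $\Omega_\lambda$ be the finite set of sums $\omega_1+\dots+\omega_n$ with $n\ge0$, $\omega_j\in\Pi$ and $\sum|\omega_j|\le\lambda$.

\begin{definition}
The series $\varphi$ is \textbf{$\Pi$-resurgent} if $\hat\varphi$ converges near $0$ and, for every $\lambda$, continues analytically along each Lipschitz path of length less than $\lambda$ which starts at $0$ and afterwards avoids $\Omega_\lambda$.
\end{definition}

This is endless continuability in the sense of \cite{KS}, with ramification at $0$ allowed when $k>1$.

The contour deformation below is that of Sauzin \cite{Sauzin}, Kamimoto and Sauzin \cite{KS}, and Kamimoto \cite{Kamimoto}. Their estimates bound a convolution on one set of paths by the factors on a larger set. We will use a set of paths which the deformation preserves, so that a single norm is submultiplicative.

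For $X=(\lambda,\xi)\in\RR\times\CC$ put
\[
d(X)=\min_{n\ge0,\ \omega_j\in\Pi}\Bigl(\bigl|\xi-\textstyle\sum\omega_j\bigr|+\bigl(\sum|\omega_j|-\lambda\bigr)_+\Bigr).
\]
This function is subadditive, is $1$-Lipschitz for the norm $|\lambda|+|\xi|$, and vanishes exactly when $\xi\in\Omega_\lambda$. Fix $r_0>0$ with $2r_0\le|\omega|$ for all $\omega\in\Pi$.

A \textbf{path of size $r$}, for $0<r<r_0$, is a Lipschitz map $\xi:[0,1]\to\CC$ with $|\xi(0)|=r$, together with a choice of $\xi(0)^{1/k}$, such that $d(X(t))>0$ for all $t$. Here
\[
X(t)=(\lambda(t),\xi(t)),\qquad\lambda(t)=r+\int_0^t|\xi'| .
\]
Its \textbf{cost} is $\int_0^1|\xi'|/d(X)$. Fix $\kappa>0$, and call a path \textbf{cheap} if its cost is less than $\kappa$.

\begin{lemma}\label{cheap}
Along a cheap path of size $r$ we have $|\xi|\le re^\kappa$, $d(X)\ge re^{-2\kappa}$, and $|\xi-\omega|\ge\frac12r_0e^{-3\kappa}$ for all $\omega\in\Pi$.
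\end{lemma}

\begin{proof}
We have $d(X(0))=r$, $d(X)\le|\xi|\le\lambda$, and $|d(X)'|\le2|\xi'|$. Integrating $\lambda'/\lambda$ and $d(X)'/d(X)$ gives the first two bounds. If $re^\kappa\le r_0$, then $|\xi-\omega|\ge r_0$. Otherwise
\[
r_0e^{-3\kappa}\le d(X)\le|\xi-\omega|+(|\omega|-\lambda)_+\le2|\xi-\omega|.\qedhere
\]
\end{proof}

Let $\cE$ consist of those $\varphi\in x\CC[[x]]$ for which $\hat\varphi$ converges on $0<|\zeta|<r_0$, continues along every cheap path, and has
\[
\|\varphi\|=2e^{2\kappa}\sup_{\xi\text{ cheap}}\frac{|\hat\varphi(\xi(1))|}{M(|\xi(0)|)}<\infty .
\]
Let $\cB=\CC\oplus\cE$, with the sum of the norms. By \eqref{M}, $\|x\|=O(\Lambda^{-1/k})$.

\begin{lemma}\label{algebra}
$\cB$ is a Banach algebra, and convergence in $\cB$ implies convergence of each coefficient.
\end{lemma}

\begin{proof}
Take a Cauchy sequence in $\cE$. Constant paths and the maximum principle show that the series $\zeta\hat\varphi$, in the variable $\zeta^{1/k}$, converge locally uniformly for $|\zeta|<r_0$. A cheap path, stopped at any time and prolonged by a sufficiently short segment, is still cheap. So the continuations converge uniformly on small discs along the path. This proves completeness and the claim about coefficients.

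Now let $\varphi,\psi\in\cE$, and let $\xi$ be cheap of size $r$. For $\tau\in[0,1]$ solve
\[
X_1'=\frac{d(X_1)}{d(X_1)+d(X-X_1)}\,X',\qquad X_1(0)=\tau X(0).
\]
Put $X_2=X-X_1$ and write $X_j=(\lambda_j,\xi_j)$. By subadditivity the denominator is at least $d(X)>0$. The fraction lies in $[0,1]$ and is Lipschitz in $X_1$ with constant $1/d(X)$. So the solution exists on $[0,1]$, we have $\lambda_j'=|\xi_j'|$, and Gronwall's inequality gives
\begin{equation}\label{gronwall}
|\partial_\tau\xi_1|\le2re^{2\kappa}.
\end{equation}
For $\tau=0$ we have $X_1=0$, and for $\tau=1$ we have $X_2=0$. The key inequality is
\[
|\xi_j'|\le d(X_j)\,\frac{|\xi'|}{d(X)} .
\]
For $0<\tau<1$ it shows that $d(X_j)$ stays positive. It also shows that $\xi_1$ and $\xi_2$ are paths of sizes $\tau r$ and $(1-\tau)r$ which cost no more than $\xi$.

By Lemma~\ref{cheap} there is $c>0$ such that $\xi_1$, stopped at any time, stays cheap when prolonged by a segment of length at most $c\tau$. So the germ of $\hat\varphi$ at $\xi_1(t)$ is holomorphic and $O(M(\tau r))$ on a disc of radius $c\tau$. The same holds for $\hat\psi$ at $\xi_2(t)$, with $1-\tau$ in place of $\tau$. These germs vary continuously with $(\tau,t)$. For $\zeta$ near $\xi(t)$ we can therefore define a holomorphic function
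\[
I_t(\zeta)=\int\hat\varphi(\sigma)\hat\psi(\zeta-\sigma)\,d\sigma\quad\text{along}\quad\tau\mapsto\xi_1(t)+\tau(\zeta-\xi(t)).
\]
The contours for $t$ and $t'$ differ by $O(|t-t'|\,\tau(1-\tau))$, because $\xi_1'=O(\tau)$ and $\xi_2'=O(1-\tau)$. The endpoint singularities are integrable. So Cauchy's theorem gives $I_t=I_{t'}$ near $\xi(t)$ when $t'$ is close to $t$.

Since $I_0=\hat\varphi*\hat\psi$, we have continued the convolution along $\xi$. Finally, \eqref{gronwall} and \eqref{M} give
\[
|I_1(\xi(1))|\le\frac{\|\varphi\|\|\psi\|}{2e^{2\kappa}}\,(M*M)(r)\le\frac{\|\varphi\|\|\psi\|}{2e^{2\kappa}}\,M(r).\qedhere
\]
\end{proof}

\subsection{Continuation}

Let $Q$ be the Taylor polynomial of $\gamma$ of degree $k$, so that $s\cdot Q=\beta_kx^k$.

\begin{prop}\label{continuation}
Let $R>k|\beta_k|r_0e^\kappa$. Suppose that on the polydisc of radius $R$ each $A_p$ is a finite sum of terms \eqref{laminar}, with $\omega_j\in k\beta_k\Pi$. Then for large $\Lambda$ we have $(\gamma-Q)/x^k\in\cE^I$, and the series $G_i=e^{LD_{1_i}}1$ converges absolutely in $\cB$ for every $L\in\CC$. If there are no denominators, the series $A_p(D)1$ also converge absolutely in $\cB$.
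\end{prop}

\begin{proof}
Substitute a trial series $Q+x^ku$, with $u\in\cE^I$, into the right side of \eqref{gammaeq}. Then
\[
D_\mu=k(\beta_k+s\cdot u)N+\mu\cdot Q+x^k\mu\cdot u .
\]
Let $\varepsilon$ be small, and let $\Lambda$ be so large that $\|x\|\le\varepsilon$. Let $\cB'$ be the space of series $q+x^k\varphi$, where $q$ is a polynomial of degree less than $k$ and $\varphi\in\cB$. Give it the norm $\sum_j|q_j|\varepsilon^j+\varepsilon^k\|\varphi\|$. It is a Banach algebra which embeds continuously in $\cB$.

Define $N_0(q+x^k\varphi)=x^kN\varphi$. By Lemma~\ref{cheap}, $\|N_0\|\le r_0e^\kappa$. Also $\|N-N_0\|\le\varepsilon^k$, and $N$ maps $\cB'$ into $x^k\cB$. So for $\|u\|<\varepsilon$, and for the finitely many $\mu$ that we need,
\[
D_\mu=k\beta_kN_0+O(\varepsilon)
\]
as operators on $\cB'$, uniformly in $\Lambda$.

Let $\omega$ be one of the $\omega_j$. The inverse of $\omega-k\beta_kN_0$ divides $q$ and $\varphi_0$ by $\omega$, and divides $\hat\varphi$ by $\omega-k\beta_k\zeta$. By Lemma~\ref{cheap} it is bounded independently of $\varepsilon$ and $\Lambda$. We can therefore fix $\varepsilon$ so small that the following hold for all large $\Lambda$:
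\begin{itemize}
\item $\|D_\mu\|\le R_1$ for a fixed $R_1<R$;
\item the resolvents $(\omega-D_\mu)^{-1}$ are given by Neumann series, and are uniformly bounded and holomorphic in $u$.
\end{itemize}

Two formal rules follow from the definition of $B(D)1$ and \eqref{leibniz}. If $B_1$ and $B_2$ involve disjoint sets of variables, then $(B_1B_2)(D)1=B_1(D)1\cdot B_2(D)1$. If $B$ involves only the variables in $S$, then
\[
\Bigl(\frac{B}{\omega-\rho(S)}\Bigr)(D)1=(\omega-D_{\mu(S)})^{-1}B(D)1 .
\]
Apply these to $\rho^\alpha/\prod_j(\omega_j-\rho(S_j))$, working outwards through the laminar family. The result is obtained from the series $D_{\mu_e}^{\alpha_e}1$ by taking products and applying one resolvent for each $j$. So its norm is $O(R_1^{|\alpha|})$. Summing against the Taylor coefficients of the numerators in \eqref{laminar}, we see that $A_p(D)1$ is a holomorphic function of $u$ with values in $\cB'$, bounded independently of $\Lambda$.

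Thus the right side of \eqref{gammaeq} is $x(q+x^k\varphi(u))$, with $\varphi(u)\in\cB^I$ holomorphic and bounded independently of $\Lambda$. Its coefficients up to $x^k$ depend only on those of the trial series up to $x^{k-1}$, which are correct. Hence $xq=Q$, and the equation reads $u=x\varphi(u)$. Since $\|x\|\to0$ as $\Lambda\to\infty$, Lemma~\ref{contraction} gives a solution in $\cE^I$. By Lemma~\ref{RG} it is the formal solution. The remaining claims follow from $\|D_\mu\|\le R_1$.
\end{proof}

\subsection{Summation}

In this subsection $k=1$ and $\theta$ is tame. A series is \textbf{Borel summable} in a direction if its Borel transform continues to a half-strip around that ray with at most exponential growth. Its sum is $\varphi_0+\int e^{-\zeta/x}\hat\varphi(\zeta)\,d\zeta$, taken along the ray. We use the Nevanlinna-Sokal theorem \cite{Sokal} in the following form. If $f$ is holomorphic on a disc $\Re(1/x)>c>0$ and
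\[
\Bigl|f(x)-\sum_{n<m}\varphi_nx^n\Bigr|\le C^mm!\,|x|^m
\]
there for all $m\ge1$, then $\varphi$ is Borel summable in the positive direction with sum $f$.

Replace $G(x,L)$ by $G(e^{i\theta}x/\beta_1,-e^{-i\theta}L)$. This gives a system of the same kind, in which
\[
\theta=\pi,\qquad\beta_1=-1,\qquad\text{and either }\vartheta>0\text{ or }\Re\beta_2\ge0 .
\]
Write $\gamma=x(c+\mathsf u(x))$ with $\mathsf u(0)=0$, so that $s\cdot c=-1$.

We will construct the running coupling $a$ and the anomalous dimension $\bar\gamma$ as Laplace transforms in $L$, and eliminate $L$ at the end. Let $S$ be the convex set of $\zeta$ with $|\arg\zeta|<\pi/4$ which are at distance less than $\delta/2$ from the sector $|\arg\zeta|\le\vartheta$.

From now on $\cE$ denotes the space of functions $\varphi(L)=\int_0^\infty e^{-\zeta L}\hat\varphi(\zeta)\,d\zeta$ with $\hat\varphi$ holomorphic on $S$ and
\[
\|\varphi\|=\sup_{\zeta\in S}|\hat\varphi(\zeta)|/M(|\zeta|)<\infty .
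\]
By \eqref{M}, $\cB=\CC\oplus\cE$ is a Banach algebra and $\|1/L\|=O(1/\Lambda)$. Rotating the ray of integration gives $|\varphi(L)|\le\|\varphi\|$ on
\[
\cU(\Lambda)=\bigcup_{|\theta'|\le\vartheta}\{L:\Re(e^{i\theta'}L)>\Lambda\}.
\]
The derivative $\partial=\partial_L$ multiplies $\hat\varphi$ by $-\zeta$.

We also use the convolution algebras $\cE_\eta$ and $\cB_\eta$, defined by the same norm on $S_\eta=S\cap\{|\zeta|<\eta\}$. We keep the same notation for their elements. Restriction $\cB\to\cB_\eta$ is a homomorphism, and $\partial$ is a derivation of $\cB_\eta$ of norm at most $\eta$. We always take $1/\Lambda<\eta<\delta/4$.

Let $A$ be holomorphic on $T^E$, and let $g=(g_e)\in\cE^E$. Define $A\langle g\rangle\in\cB$ to have constant term $A(0)$ and Borel transform
\begin{equation}\label{dyson}
\sum_{0\ne n\in\ZZ_{\ge0}^E}\ \int A[\sigma]\prod_{e\in E}\prod_{j=1}^{n_e}\hat g_e(\sigma_{e,j})\,d\sigma .
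\end{equation}
The integral is the $|n|$-fold convolution integral, over $\sigma_{e,j}\in[0,\zeta]$ with total sum $\zeta$. The factor $A[\sigma]$ is the divided difference of $A$, taken in each variable $\rho_e$ at the $n_e+1$ nodes $0,\ -\sigma_{e,1},\ -\sigma_{e,1}-\sigma_{e,2},\ \dots$.

\begin{lemma}\label{calculus}
Suppose $A=O(1+|\rho|)$ on $T^E$ and $\|g_e\|<\delta/4$ for all $e$. Then $A\langle g\rangle$ is holomorphic in $g$, and $\|A\langle g\rangle-A(0)\|\le C\max_e\|g_e\|$ with $C$ independent of $\Lambda$. The same holds in $\cB_\eta$, and there
\[
A\langle g\rangle=\sum_\alpha A_\alpha\prod_e(\partial+g_e)^{\alpha_e}1 .
\]
\end{lemma}

\begin{proof}
For a large constant $c_0$, the function $B=A/(c_0-\rho(E))$ is holomorphic and bounded on $T^E$. The nodes lie on the segment $[0,-\zeta]$, whose $\delta/2$-neighbourhood is in $T$. A divided difference of order $n$ is an average of $\partial^nB/n!$ over the convex hull of the nodes. So by Cauchy's estimate those of $B$ are $O((2/\delta)^{|n|})$. In one variable,
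\[
(\rho B)[y_0,\dots,y_n]=y_0B[y_0,\dots,y_n]+B[y_1,\dots,y_n].
\]
Our first node is $y_0=0$, so the same bound holds for $A[\sigma]$. By \eqref{M}, the $n$th term of \eqref{dyson} then has norm $O(\prod_e(2\|g_e\|/\delta)^{n_e})$. This proves the first claims.

Using the same product rule with the last node gives $(\rho B)\langle g\rangle=(\partial+g)B\langle g\rangle$ in one variable. Moreover \eqref{dyson} factors for a product of functions of separate variables. This proves the formula for monomials. The Taylor polynomials of $A$ converge uniformly on the polydisc of radius $3\delta/4$, so the estimate above lets us pass to the limit in $\cB_\eta$.
\end{proof}

Define an operator $\sH$ on $\cE$, and on $\cE_\eta$, by
\[
\widehat{\sH\varphi}(\zeta)=-\int_{1/\Lambda}^\zeta\hat\varphi(\sigma)\frac{d\sigma}{\sigma}.
\]
Integrate first along the circle $|\sigma|=1/\Lambda$ and then radially. For all $y>0$ we have $1+|\int_1^ye^vK(v)\,dv/v|=O(e^yK(y))$, so $\sH$ is bounded independently of $\Lambda$. Differentiating Borel transforms shows that $\partial\sH\varphi=L^{-1}(\varphi-\sH\varphi)$. Consequently, if $\|\sH\varphi\|<1$,
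\begin{equation}\label{coupling}
a=L^{-1}(1-\sH\varphi)^{-1}\quad\text{satisfies}\quad\partial a=a^2(\varphi-1).
\end{equation}

\begin{prop}\label{summation}
In the normalization above, $\gamma_i$ and $G_i(\cdot,\ell)$, for each $\ell\in\CC$, are Borel summable in the positive direction.
\end{prop}

\begin{proof}
Apply Proposition~\ref{continuation} with $\Pi=\emptyset$ and $r_0$ small. By Cauchy's estimate there is $r_1>0$ such that $\mathsf u$ and $\gamma$ are finite for the norm
\[
\|\varphi\|_*=\sup_n|\varphi_n|r_1^n/n!,
\]
and the series $A_p(D)1$ and $e^{\ell D_{1_i}}1$ converge absolutely for this norm. Fix $\eta<\min(r_1,\delta)/4$. Then take $\Lambda$ large.

\emph{Step 1: the functions $a$ and $\bar\gamma$.} Let $u$ lie in a ball of $\cE^I$ whose radius $\varepsilon$ is independent of $\Lambda$ and small enough that $\|\sH(s\cdot u)\|<1/2$. Put
\[
v=(1-\sH(s\cdot u))^{-1},\qquad a=v/L,\qquad\bar\gamma=a(c+u),
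\]
\[
\Phi(u)_i=\sum_{p\in P_i}a^{w_p-1}A_p\langle(\mu_e\cdot\bar\gamma)_e\rangle-c_i .
\]
We have $\|a\|=O(1/\Lambda)$, and $c_i$ is the sum of $A_p(0)$ over the $p\in P_i$ with $w_p=1$. So Lemma~\ref{calculus} gives $\|\Phi(u)\|=O(1/\Lambda)$. By Lemma~\ref{contraction} there is a unique fixed point $u$. Its restriction is the unique fixed point of the same map on the ball of $\cE_\eta^I$. By \eqref{coupling},
\begin{equation}\label{flow}
\partial a=a\,s\cdot\bar\gamma,\qquad\bar\gamma_i=\sum_{p\in P_i}a^{w_p}A_p\langle(\mu_e\cdot\bar\gamma)_e\rangle .
\end{equation}
Also $\|v-1\|=O(1/\Lambda)$, so $|a(L)|\asymp1/|L|$ on $\cU(\Lambda)$.

\emph{Step 2: comparison with the formal series.} In $\cB_\eta$, \eqref{M} gives
\begin{equation}\label{powers}
\|L^{-n}\|\le\frac{C}{\Lambda}\,\frac{\eta^{n-1}}{(n-1)!}\qquad(n\ge1).
\end{equation}
So if $v_0\in\cB_\eta$ has $\|v_0\|\le2$, the substitution $x\mapsto a_0=v_0/L$ converges on every series with $\|\varphi\|_*<\infty$. It is multiplicative, and $\|\varphi(a_0)-\varphi_0\|\le C'\|\varphi\|_*/\Lambda$. By Lemma~\ref{contraction}, the equation
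\[
v_0=\bigl(1-\sH(s\cdot\mathsf u(v_0/L))\bigr)^{-1}
\]
has a solution with $v_0-1$ in the unit ball of $\cE_\eta$.

By \eqref{coupling}, $\partial a_0=\beta(a_0)$. Termwise differentiation then gives
\[
(\partial+\mu\cdot\gamma(a_0))\varphi(a_0)=(D_\mu\varphi)(a_0).
\]
By Lemma~\ref{calculus} and absolute convergence, $A_p\langle(\mu_e\cdot\gamma(a_0))_e\rangle=(A_p(D)1)(a_0)$. Now divide \eqref{gammaeq} by $x$ and substitute $a_0$. We find that $\mathsf u(a_0)$, which has norm $O(1/\Lambda)$, is a fixed point of $\Phi$ in $\cE_\eta^I$. By uniqueness, $a=a_0$ and $\bar\gamma=\gamma(a)$ in $\cB_\eta$.

Next put
\[
Y_i(L,\ell)=\exp\int_0^\ell\bar\gamma_i(L+t)\,dt .
\]
The exponent has Borel transform $\hat{\bar\gamma}_i(\zeta)(1-e^{-\zeta\ell})/\zeta$. So $Y_i(\cdot,\ell)$ lies in the algebra $\cB$ built with $\Lambda_1=\Lambda+|\ell|+1$ in place of $\Lambda$. In $\cB_\eta$ it satisfies $\partial_\ell Y_i=(\partial+\bar\gamma_i)Y_i$. Hence in $\cB_\eta$ it equals $e^{\ell(\partial+\bar\gamma_i)}1=G_i(a,\ell)$.

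\emph{Step 3: remainder estimates.} Let $(f,\varphi)$ be $(\bar\gamma_i,\gamma_i)$ or $(Y_i(\cdot,\ell),G_i(\cdot,\ell))$. For $m\ge1$ put $R_m=f-\sum_{n<m}\varphi_na^n$. Constants may now depend on $\Lambda$ and $\ell$, but not on $m$.

In $\cB_\eta$ we have $R_m=L^{-m}\psi_m$, where $\psi_m=\sum_{j\ge0}\varphi_{m+j}L^{-j}v^{m+j}$. By \eqref{powers} and $(m+j)!\le2^{m+j}m!\,j!$, we get $\|\psi_m\|\le C^mm!$. So the derivatives of $\hat R_m$ of order less than $m-1$ vanish at $0$, the one of order $m-1$ tends to $\varphi_m$, and
\[
|\hat R_m^{(m)}(\zeta)|=|\hat\psi_m(\zeta)|\le C^mm!\,M(|\zeta|)\qquad(\zeta\in S_\eta).
\]

Now let $|\arg\zeta|\le\vartheta$ and $|\zeta|\ge\eta/2$. A disc of fixed radius about $\zeta$ lies in $S$. The $n$th derivative of $\widehat{a^n}$ is $\widehat{v^n}$, which is bounded by $2^nM$. Cauchy's estimates and $n!\,(m-n)!\le m!$ give $|\hat R_m^{(m)}(\zeta)|\le C^mm!\,e^{\Lambda_1|\zeta|}$. Integrating by parts $m$ times along a ray, we obtain
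\begin{equation}\label{gevrey}
|R_m(L)|=|L|^{-m}\Bigl|\varphi_m+\int e^{-\zeta L}\hat R_m^{(m)}(\zeta)\,d\zeta\Bigr|\le C^mm!\,|L|^{-m}\quad\text{on }\cU(\Lambda_1+1).
\end{equation}

\emph{Step 4: elimination of $L$.} Put $z(L)=1/a(L)$. By \eqref{flow} and \eqref{gevrey}, $z'=1-\beta_2/z+O(|L|^{-2})$. Integrating gives $z-L=O(\log|L|)$. Substituting this back and integrating again gives
\[
z(L)=L-\beta_2\log L+O(1)\quad\text{on }\cU(\Lambda_1+1).
\]
Let $\Re z$ be large. A disc of large fixed radius about $z+\beta_2\log z$ lies in $\cU(\Lambda_1+1)$. Indeed, if $\vartheta>0$ this domain contains a sector of opening greater than $\pi$. If $\vartheta=0$, then $\Re\beta_2\ge0$, so $\Re(\beta_2\log z)$ is bounded below.

By Rouch\'e's theorem, $z(L)=z$ has exactly one solution in this disc, and it depends holomorphically on $z$. Call it $L(x)$, where $x=1/z$. Then $a(L(x))=x$ and $|L(x)|\asymp1/|x|$. By \eqref{gevrey} and the Nevanlinna-Sokal theorem, $f(L(x))$ is the Borel sum of $\varphi$.
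\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
The chord diagram expansion \eqref{chordsol} solves \eqref{system}. If $\beta=0$, it converges for small $x$. Otherwise let $k$ be least with $\beta_k\neq0$, and let $\varphi$ be any $\gamma_i$, or any $G_i(\cdot,L)$ with $L\in\CC$.
\begin{enumerate}
\item If every $A_p$ is holomorphic for $|\rho_e|<R$, then $\hat\varphi$ converges for $0<|\zeta|<R/(k|\beta_k|)$.
\item If every $A_p$ has laminar poles in $\cP$, then $\varphi$ is $\Pi$-resurgent for $\Pi=\cP/(k\beta_k)$.
\item If $k=1$ and $\theta$ is tame, then $\varphi$ is Borel summable in the direction of $e^{i\theta}/\beta_1$.
\item Suppose that $k=1$, that $\theta=\pm\pi/2$ is tame with $\vartheta=0$, and that every $A_p$ has a kernel. Then the sums $G_i(x,L)$, for all real $L$, extend holomorphically to one disc $\Re(e^{i\theta}/(\beta_1x))>\mathrm{const}$. There they solve the integral equations \eqref{integral}, with $G_i(x,0)=1$ and with absolutely convergent integrals.
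\end{enumerate}
\end{thm}

\begin{proof}
The first sentence is Proposition~\ref{expansion}. If $\beta=0$, then \eqref{gammaeq} reads $\gamma_i=\sum_px^{w_p}A_p((\mu_e\cdot\gamma)_e)$. So $\gamma$ converges by the implicit function theorem, and $G_i=e^{L\gamma_i}$.

For (1), apply Proposition~\ref{continuation} with $\Pi=\emptyset$, any $r_0<R/(k|\beta_k|)$, and $\kappa$ small.

For (2), take a path of length less than $\lambda$ which leaves $0$ and then avoids $\Omega_\lambda$. After removing a short initial piece, it has finite cost. Apply Proposition~\ref{continuation} with $\kappa$ greater than this cost and $R$ large.

Part (3) is Proposition~\ref{summation}.

For (4), keep the notation of that proposition. After the normalization, the real values of the scale variable have become imaginary values of $\ell$, and the measures live on $(i\RR)^{E_p}$. So $G_i(x,\ell)=Y_i(L(x),\ell)$ is defined for all these $\ell$ on one disc, since imaginary translations preserve $\cU(\Lambda)$.

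In one variable, the divided difference of $e^{\rho t}$ at the nodes in \eqref{dyson} is the integral of $\exp(-\sum_jt_j\sigma_j)$ over ordered points $t_1,\dots,t_n$ on the segment from $t$ to $0$. So the $n$th term of $e^{\rho t}\langle g\rangle$ is $(\int_0^tg(L+t')\,dt')^n/n!$. Hence
\[
(\rho^\alpha e^{\rho\cdot t})\langle g\rangle(L)=\partial_t^\alpha\prod_e\exp\int_0^{t_e}g_e(L+t')\,dt' .
\]
For $\zeta>0$ the nodes are real, and Cauchy's estimate bounds the divided differences of $\rho^\alpha e^{\rho\cdot t}$ by $\varepsilon^{-|n|}(\zeta+\varepsilon)^{|\alpha|}e^{\varepsilon|t|}$. Here $\varepsilon$ is the exponent in the definition of a kernel. We may assume $\Lambda$ is so large that $\|\mu_e\cdot\bar\gamma\|<\varepsilon/2$. Then the integrals against $\nu_{p,\alpha}$ converge absolutely and commute with the sums and Laplace integrals. So \eqref{flow} becomes
\[
\bar\gamma_i(L)=\sum_{p\in P_i}a(L)^{w_p}\sum_\alpha\int\partial_t^\alpha\prod_eY(L,t_e)^{\mu_e}\,d\nu_{p,\alpha}(t).
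\]
Evaluate this at $L=L(x)+\ell$. There $a=xG(x,\ell)^s$, $\bar\gamma_i=\partial_\ell\log G_i(x,\ell)$, and $Y_j(L,t)=G_j(x,\ell+t)/G_j(x,\ell)$. Multiplying by $G_i(x,\ell)$ and using $\mu(E_p)=1_i+w_ps$ gives \eqref{integral}.
\end{proof}

\section{Consequences and conclusions}\label{consequences}

\subsection{Sharpness}

For \eqref{MYeq} we have $\beta_1=-2f_0$ and $A(\rho)=-\rho F(-\rho)$. So Theorem~\ref{main} gives the three statements in the introduction. It also gives the best constant in the Gevrey bound of \cite[Proposition 5.1]{MY} for the anomalous dimension.

\begin{prop}
Let $f_0\ne0$, and let $\sum f_j\rho^j$ have radius of convergence $R>0$. Then $\hat\gamma$ has radius of convergence at least $R/(2|f_0|)$, with equality if all $f_j\ge0$.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{main}(1). We have $\gamma=\sum_Cx^{|C|}f_Cf_{b(C)-1}$. There are $(2n-3)!!$ diagrams with $n$ chords built by inserting one chord at a time, and each contributes $f_0^{n-1}f_{n-1}$. When all terms are nonnegative, these alone give the upper bound.
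\end{proof}

The growth condition in the definition of a tame direction cannot be weakened to $O(1+|\rho|^2)$. Take $F=1/\rho+\rho$. Then \eqref{gammaeq} reads $\gamma=x+x\gamma(2x\partial_x+1)\gamma$. The coefficients are nonnegative and $[x^{n+2}]\gamma\ge2n[x^n]\gamma$. So $[x^{2j+1}]\gamma\ge2^j(2j-1)!!$, and the entire function $\hat\gamma$ satisfies $\hat\gamma(\zeta)\ge e^{\zeta^2}$ for $\zeta>0$.

\subsection{Feynman graphs}

Take a connected graph with edge set $E$, loop number $l\ge1$, and two distinct external vertices, in even dimension $2h$. Give the edges indices $\nu_e=n_e-\rho_e$, with $n_e$ positive integers, and put $\omega=\sum_e\nu_e-hl$.

Let $U=\sum_{\mathcal T}\prod_{e\notin\mathcal T}y_e$, summed over spanning trees $\mathcal T$. Let $V$ be the same polynomial for the graph with the external vertices identified. Up to a real constant, the massless scalar integral at unit momentum is
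\[
F(\rho)=\frac{\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}J(\rho),\qquad J(\rho)=\int U^{-h}\Bigl(\frac VU\Bigr)^{-\omega}\prod_ey_e^{\nu_e}\frac{dy_e}{y_e},
\]
where the integral is projective, over $y_e>0$. Call real multiples of $F$ \textbf{Feynman Mellin transforms} if $\omega\le0$ at $\rho=0$ and $J$ converges there. This says that the graph has an overall divergence and no other. Edges which receive no insertions are given $\mu_e=0$.

\begin{prop}\label{feynman}
If $F$ is a Feynman Mellin transform, then $A=\rho(E)F$ has laminar poles in $\ZZ\setminus\{0\}$ and has a kernel. It is holomorphic and $O(1+|\rho|)$ on $T^E$, where $T$ is a thin neighbourhood of either imaginary half-axis.
\end{prop}

\begin{proof}
\emph{Poles.} We use the classical decomposition into Hepp sectors; see \cite{Speer}. In the sector $y_{e_1}\le\dots\le y_{e_m}=1$, put $y_{e_j}=t_j\cdots t_{m-1}$ and $S_j=\{e_1,\dots,e_j\}$. Let $l_j$ be the loop number of $S_j$. Let $\chi_j$ be $1$ if $S_j$ connects the external vertices, and $0$ otherwise.

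Every spanning tree omits at least $l_j$ edges of $S_j$, and the greedy tree attains this for all $j$. So $U$ is $\prod t_j^{l_j}$ times a polynomial which is at least $1$ on the unit cube. The same holds for $V$ with exponents $l_j+\chi_j$. The sector therefore contributes $\int\prod_jt_j^{\sigma_j-1}f(t,\rho)\,dt$, with $f$ smooth on the closed cube and entire in $\rho$, and
\[
\sigma_j=\sum_{e\in S_j}\nu_e-hl_j-\chi_j\omega=\begin{cases}k_j-\rho(S_j)&\text{if }\chi_j=0,\\ k_j+\rho(E\setminus S_j)&\text{if }\chi_j=1.\end{cases}
\]
The $k_j$ are integers, and they are positive because $J$ converges at $0$.

Integrate by parts $n$ times in each $t_j$. This writes the contribution as a function holomorphic where all $\Re\sigma_j>-n$, divided by $\prod_j\prod_{0\le i<n}(\sigma_j+i)$. Since $\chi_j$ is nondecreasing, the sets that occur form two chains, each member of one being disjoint from each member of the other. Together with $E$ they form a laminar family. Finally, $\rho(E)\Gamma(\omega)$ has poles only at nonzero integer values of $\rho(E)$, and $1/\Gamma$ is entire.

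\emph{Growth.} Work in the tube $|\Re\rho_e|<\delta=1/(4|E|)$, where $J$ converges and is bounded. Put $\tau_e=\Im\rho_e$. Stirling's formula gives
\begin{equation}\label{stirling}
\Bigl|\frac{\rho(E)\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}\Bigr|\le C(1+|\rho|)\exp\frac\pi2\Bigl(\sum_e|\tau_e|-\Bigl|\sum_e\tau_e\Bigr|\Bigr).
\end{equation}
The exponential is bounded if all $\tau_e>-\delta$ or all $\tau_e<\delta$. This proves the bound on $T^E$.

\emph{Kernel.} We show that $A$ has polynomial growth on the whole tube. By the matrix-tree theorem, $V=\det\sum_ey_ec_ec_e^{\mathsf T}$ for real vectors $c_e$ given by a cycle basis, and the basis can be chosen so that $U$ is the principal minor omitting the last row and column.

Replace $y_e$ by $\lambda_ey_e$, with $\Re\lambda_e\ge\varepsilon>0$. The matrix then has positive definite real part, and so does its inverse. Hence $\Re(V/U)>0$. Also $|\det(X+iY)|\ge\det X$ for real symmetric $X>0$ and $Y$. So if $|\lambda_e|\le1$, the moduli of $U$ and $V$ change by factors between $\varepsilon^{l+1}$ and $1$.

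The resulting integral is therefore holomorphic in $\lambda$ for $\Re\lambda_e>0$. It equals $J$ for positive $\lambda$, and hence for all these $\lambda$. Take $\lambda_e=e^{\mp i(\pi/2-\varepsilon)}$, with the sign opposite to that of $\tau_e$. This gives
\[
|J|\le C\varepsilon^{-C}\exp\Bigl(\frac\pi2\Bigl|\sum_e\tau_e\Bigr|-\Bigl(\frac\pi2-\varepsilon\Bigr)\sum_e|\tau_e|\Bigr).
\]
With $\varepsilon=1/(2+|\rho|)$ and \eqref{stirling}, we get polynomial growth. So for large $n$ the function $A/\prod_e(1-\rho_e)^n$ is integrable on the vertical planes of the tube. By Fourier inversion and a shift of contour, it equals $\int e^{\rho\cdot t}g(t)\,dt$ with $g$ exponentially decaying.
\end{proof}

Combining this with Theorem~\ref{main} removes all the analytic hypotheses.

\begin{cor}\label{physical}
Suppose that all the $F_p$ in \eqref{system} are Feynman Mellin transforms and that the exponents are real. Then the chord diagram expansion either converges or is resurgent, with Borel singularities in $(k\beta_k)^{-1}\ZZ$. If $\beta_1\ne0$, it is Borel summable in both imaginary directions. For some $\varepsilon>0$, the two sums solve the integral equations \eqref{integral} for all real $L$ and all $x$ in the respective discs $|x\mp i\varepsilon|<\varepsilon$.
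\end{cor}

\subsection{The Wess-Zumino model}

Up to the sign of $\gamma$, the equation studied in \cite{BC,Clavier} has one primitive with $w=1$, two places with $\mu_e=-1$, $s=-3$, and
\[
A(\rho_1,\rho_2)=-\frac{q(\rho_1)q(\rho_2)}{(1+\rho_1+\rho_2)\,q(\rho_1+\rho_2)},\qquad q(\rho)=\frac{\Gamma(1+\rho)}{\Gamma(1-\rho)} .
\]
This comes from the one-loop bubble in four dimensions, and $\beta_1=3$. Here we can also sum at real coupling.

\begin{cor}
The anomalous dimension and the two-point function of this equation are resurgent, with Borel singularities in $\frac13\ZZ$. They are Borel summable in every direction $0<|\theta|\le\pi/2$. In particular they have lateral Borel sums at small positive coupling.
\end{cor}

\begin{proof}
The two-point function is $G^{\pm1}$, depending on convention. The proofs above apply to any $G^\mu=e^{LD_\mu}1$. By Corollary~\ref{physical} and conjugation, it remains to show that each $0<\theta<\pi/2$ is tame.

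Take a closed sector $\Sigma$ about $\theta$, of half-opening $\vartheta>0$, inside the open first quadrant. For $\rho_e\in T$ put $\sigma_e=\rho_e+\delta e^{i\theta}/\sin\vartheta$, which lies in $\Sigma$. Stirling's formula gives
\[
\log|q(\rho_e)|=\Re\bigl(2\sigma_e\log\sigma_e-(2+i\pi)\sigma_e\bigr)+O(1+\delta\log(2+|\rho|)),
\]
and similarly for $\rho_1+\rho_2$. The linear terms cancel in $\log|A|$. Moreover
\[
(\sigma_1+\sigma_2)\log(\sigma_1+\sigma_2)-\sigma_1\log\sigma_1-\sigma_2\log\sigma_2=\int_0^1\!\!\int_0^1\frac{dt_1\,dt_2}{t_1/\sigma_2+t_2/\sigma_1}
\]
lies in $\Sigma$, and so has nonnegative real part. Hence $|A|\le C(1+|\rho|)^{O(\delta)-1}$, which is bounded for small $\delta$.
\end{proof}

\subsection{What remains open}

We have not proved summability when $\beta_1=0$ and $\beta\ne0$, although resurgence holds in that case. Corollary~\ref{physical} gives solutions at complex coupling, and real coupling for general graphs would need growth bounds near the real Borel axis. We locate the possible singularities but do not compute their Stokes constants. Finally, the set of primitives is finite throughout. Summing over all primitives of a theory is expected to add a second source of factorial growth, which these estimates do not address.

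\begin{thebibliography}{99}

\bibitem{Balduf} P.-H. Balduf. \emph{Dyson-Schwinger Equations, Renormalization Conditions, and the Hopf Algebra of Perturbative Quantum Field Theory}. Springer Theses, 2024.

\bibitem{tubings} P.-H. Balduf, A. Cantwell, K. Ebrahimi-Fard, L. Nabergall, N. Olson-Harris, and K. Yeats. Tubings, chord diagrams, and Dyson-Schwinger equations. \emph{J. London Math. Soc.}, 110:e70006, 2024. arXiv:2302.02019.

\bibitem{BC} M. P. Bellon and P. J. Clavier. A Schwinger-Dyson equation in the Borel plane: singularities of the solution. arXiv:1411.7190.

\bibitem{BD} M. Borinsky and G. V. Dunne. Non-perturbative completion of Hopf-algebraic Dyson-Schwinger equations. \emph{Nucl. Phys. B}, 957:115096, 2020. arXiv:2005.04265.

\bibitem{BDM} M. Borinsky, G. V. Dunne, and M. Meynig. Semiclassical trans-series from the perturbative Hopf-algebraic Dyson-Schwinger equations: $\phi^3$ QFT in 6 dimensions. arXiv:2104.00593.

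\bibitem{BDY} M. Borinsky, G. V. Dunne, and K. Yeats. Tree-tubings and the combinatorics of resurgent Dyson-Schwinger equations. arXiv:2408.15883.

\bibitem{Clavier} P. J. Clavier. Borel-\'Ecalle resummation of a two-point function. arXiv:1912.03237.

\bibitem{Costin} O. Costin. \emph{Asymptotics and Borel Summability}. Chapman and Hall/CRC, 2009.

\bibitem{HY} M. Hihn and K. Yeats. Generalized chord diagram expansions of Dyson-Schwinger equations. \emph{Ann. Inst. Henri Poincar\'e D}, 6:573, 2019. arXiv:1602.02550.

\bibitem{Kamimoto} S. Kamimoto. Resurgent functions and nonlinear systems of differential and difference equations. arXiv:1610.05881.

\bibitem{KS} S. Kamimoto and D. Sauzin. Iterated convolutions and endless Riemann surfaces. arXiv:1610.05453.

\bibitem{MY} N. Marie and K. Yeats. A chord diagram expansion coming from some Dyson-Schwinger equations. \emph{Commun. Number Theory Phys.}, 7:251, 2013. arXiv:1210.5457.

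\bibitem{NW} A. Nijenhuis and H. S. Wilf. The enumeration of connected graphs and linked diagrams. \emph{J. Combin. Theory A}, 27:356--359, 1979.

\bibitem{OY} N. Olson-Harris and K. Yeats. The algebraic structure of Dyson-Schwinger equations with multiple insertion places. arXiv:2501.12350.

\bibitem{Sauzin} D. Sauzin. Nonlinear analysis with resurgent functions. arXiv:1212.4477.

\bibitem{Sokal} A. D. Sokal. An improvement of Watson's theorem on Borel summability. \emph{J. Math. Phys.}, 21:261--263, 1980.

\bibitem{Speer} E. R. Speer. Ultraviolet and infrared singularity structure of generic Feynman amplitudes. \emph{Ann. Inst. H. Poincar\'e A}, 23:1--21, 1975.

\end{thebibliography}

\end{document}
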